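\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp boundary regularity for the fractional $p$-Laplacian]{Sharp boundary regularity and Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp H\"older and Sobolev estimates for the quotient $u/d^s$, where $u$ solves a Dirichlet problem of fractional $p$-Laplacian-type with $p>2$ and $d$ is the distance to the boundary. In particular, a right-hand side in $L^{q,\infty}$ with $q>n/s$ yields the optimal H\"older exponent $(s-n/q)/(p-1)$. The results allow for H\"older coefficients and $C^{1,\kappa}$ domains. They cover all solutions if $s\le (p-1)/p$. For larger $s$, they cover all solutions of one sign, and the remaining ones for exponents below $1-s$. The proof rests on Liouville theorems in the half-space for the equation and for its linearization.
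\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the boundary behaviour of solutions to
\begin{equation}\label{eq:main}
(-\Delta)^s_{p,A}u=f \text{ in }\Omega,\qquad u=0\text{ in }\R^n\setminus\Omega,
\end{equation}
where $s\in(0,1)$, $p\in[2,\infty)$ and, formally,
$$(-\Delta)^s_{p,A}u(x):=2\,p.v.\int_{\R^n}A(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .$$
The choice $A\equiv1$ gives the fractional $p$-Laplacian $(-\Delta)^s_p$.

In the interior, Diening and Nowak \cite{DN}, building on \cite{BLS}, proved the following for VMO coefficients and $s\le t<\min\{\frac{sp}{p-1},1\}$:
\begin{itemize}
\item If $f\in L^q$ with $1<q<\frac{n}{sp-t(p-1)}$, then $u\in W^{t,l}_{\loc}$ for $l=\frac{nq(p-1)}{n-(sp-t(p-1))q}$.
\item If $f\in L^{\frac{n}{sp-t(p-1)},\infty}$, then $u\in C^t_{\loc}$.
\end{itemize}
In \cite[Section 1.5]{DN} they ask how much of this theory survives at the boundary.

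Solutions typically vanish like $d^s$, where $d:=\operatorname{dist}(\cdot,\R^n\setminus\Omega)$. Regularity beyond $C^s$ therefore has to be measured on $u/d^s$, whose trace plays the role of the normal derivative. For the fractional Laplacian in smooth domains, $f\in L^q$ with $n/s<q<\infty$ implies $u/d^s\in C^{s-n/q}(\overline\Omega)$, see \cite{Grubb} and also \cite{RS14,RS16}. For $p>2$, $A\equiv 1$ and $C^{1,1}$ domains, the quotient is known to be H\"older continuous if $f\in L^\infty$ by \cite{IMS20}, and if $f\in L^q$ with $q>n/s$ by the recent paper \cite{IM26}. In both results the exponent is undetermined, and \cite{IM26} points to this as the remaining gap to the linear theory.

We go beyond these results in three directions:
\begin{itemize}
\item We identify the \emph{optimal H\"older exponent} of $u/d^s$ as $\frac{s-n/q}{p-1}$, and we reach it under the borderline assumption $f\in L^{q,\infty}$.
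\item We prove \emph{Calder\'on-Zygmund estimates} for $u/d^s$ in fractional Sobolev spaces on all of $\Omega$, for every $q>1$ and with the optimal integrability.
\item We admit H\"older continuous coefficients and domains of class $C^{1,\kappa}$ with any $\kappa>0$.
\end{itemize}
This gives boundary versions of both results of \cite{DN} above, in the whole range of differentiability considered there. For solutions of one sign we also pass beyond that range.

\subsection{Setting}
Following \cite{DN}, let $\mathcal L_0(\Lambda)$ be the class of measurable symmetric functions $A:\R^n\times\R^n\to[\Lambda^{-1},\Lambda]$. Our standing assumption is that for some $\kappa\in(0,1]$,
\begin{equation}\label{eq:ass}
\Omega\text{ is a bounded $C^{1,\kappa}$ domain},\qquad A\in\mathcal L_0(\Lambda),\qquad [A]_{C^{0,\kappa}(\R^{2n})}\le\Lambda .
\end{equation}
The space $W^{s,p}_0(G)$ consists of the functions in $W^{s,p}(\R^n)$ that vanish outside $G$, and $L^{q,\infty}$ is the Marcinkiewicz space. We write $u\in L^{p-1}_{sp}(\R^n)$ if
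$$T(u):=\Big(\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\,dy\Big)^{\frac1{p-1}}<\infty,$$
and we set
$$\Tail(u;x_0,R):=\Big(R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}}.$$

\begin{definition}[Weak solutions]
Let $G$ be open and $f\in L^1_{\loc}(G)$. A function $u\in W^{s,p}_{\loc}(G)\cap L^{p-1}_{sp}(\R^n)$ solves $(-\Delta)^s_{p,A}u=f$ weakly in $G$ if for all $\varphi\in C_0^\infty(G)$,
$$\iint_{\R^{2n}}A(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dx\,dy=\int_G f\varphi\,dx .$$
\end{definition}

We use the abbreviations
$$H:=\{x\in\R^n\mid x_n>0\},\qquad U(x):=(x_n)_+^s,\qquad q_\gamma:=\frac{n}{s-\gamma(p-1)},$$
where $0<\gamma<\frac s{p-1}$. A \emph{half-space solution} is a function $u\in W^{s,p}_{\loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$ that vanishes outside $H$ and solves $(-\Delta)^s_pu=0$ weakly in $H$.

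\subsection{Main results}
We begin with the Sobolev estimates.

\begin{theorem}[Calder\'on-Zygmund estimates up to the boundary]\label{thm:CZ}
Let $s\in(0,1)$, $p\in(2,\infty)$ and assume \eqref{eq:ass}. Fix $0<t<\min\{\kappa,\frac s{p-1}\}$ and $q\in(1,q_t)$. Let $u\in W^{s,p}_0(\Omega)$ be a weak solution of \eqref{eq:main} with $f\in L^q(\Omega)$. Suppose that $s+t<1$, or that $f\ge0$, or that $n=1$. Then
$$\norm{u/d^s}_{W^{t,q^\star}(\Omega)}\le C\norm{f}_{L^q(\Omega)}^{\frac1{p-1}},\qquad q^\star:=\frac{nq(p-1)}{n-(s-t(p-1))q},$$
where $C$ depends only on $n,s,p,\Lambda,\kappa,t,q,\Omega$.
\end{theorem}

Our second result is local and identifies the optimal H\"older exponent.

\begin{theorem}[Sharp H\"older regularity of $u/d^s$]\label{thm:Hol}
Let $s\in(0,1)$, $p\in[2,\infty)$ and assume \eqref{eq:ass}. Fix $0<\gamma<\min\{\kappa,\frac s{p-1}\}$, $x_0\in\partial\Omega$ and $R\in(0,1]$. Let $u\in W^{s,p}(B_R(x_0))\cap L^{p-1}_{sp}(\R^n)$ vanish in $B_R(x_0)\setminus\Omega$ and solve $(-\Delta)^s_{p,A}u=f$ weakly in $\Omega_R:=\Omega\cap B_R(x_0)$, where $f\in L^{q_\gamma,\infty}(\Omega_R)$. Suppose that one of the following holds:
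\begin{itemize}
\item[(a)] $s+\gamma<1$;
\item[(b)] $u$ does not change sign in $B_R(x_0)$;
\item[(c)] $n=1$ or $p=2$.
\end{itemize}
Then
\begin{align*}
&\norm{u/d^s}_{L^\infty(\Omega_{R/2})}+R^\gamma[u/d^s]_{C^\gamma(\Omega_{R/2})}\\
&\quad\le CR^{-s}\Big[\Big(\fint_{B_R(x_0)}|u|^p\,dx\Big)^{\frac1p}+\Tail(u;x_0,R)\Big]+CR^\gamma\norm{f}_{L^{q_\gamma,\infty}(\Omega_R)}^{\frac1{p-1}},
\end{align*}
where $C$ depends only on $n,s,p,\Lambda,\kappa,\gamma$ and the $C^{1,\kappa}$ character of $\Omega$.
\end{theorem}

\begin{remark}[Range and sharpness]
If $s\le\frac{p-1}p$, then the conditions $s+t<1$ and $s+\gamma<1$ hold automatically. In general, (a) and $\gamma<\frac s{p-1}$ together say that $s+\gamma<\min\{\frac{sp}{p-1},1\}$, which is the range of \cite{DN}. The exponents $q^\star$ and $\gamma$ and the threshold $\frac s{p-1}$ in Theorem \ref{thm:Hol} cannot be improved, even for $A\equiv1$, smooth domains and $u\ge0$. See Proposition \ref{prop:sharp}.
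\end{remark}

\begin{corollary}[Global H\"older regularity]\label{cor:glob}
Let $s\in(0,1)$, $p\in[2,\infty)$, assume \eqref{eq:ass} and let $u\in W^{s,p}_0(\Omega)$ solve \eqref{eq:main}. If $f\in L^q(\Omega)$ for some $q>n/s$, then $u\in C^s(\R^n)$. If $f\in L^\infty(\Omega)$, and if $f\ge0$ or $s\le\frac{p-1}p$, then $u/d^s\in C^\gamma(\overline\Omega)$ for all $\gamma<\min\{\kappa,\frac s{p-1}\}$.
\end{corollary}

Behind these estimates is the following classification.

\begin{theorem}[Liouville theorem]\label{thm:Liou}
Let $s\in(0,1)$, $p\in[2,\infty)$ and let $u$ be a half-space solution with $|u(x)|\le C(1+|x|)^\beta$ for some $\beta\in(s,\frac{sp}{p-1})$. Suppose that $\beta<1$, or that $u$ does not change sign, or that $n=1$, or that $p=2$. Then $u=aU$ for some $a\in\R$.
\end{theorem}

\subsection{Approach and related results}
We expand $u$ at boundary points by the blow-up scheme of Serra \cite{Serra} and Ros-Oton and Serra \cite{RS16}. As for the local $p$-Laplacian, there are two regimes.

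If the coefficient of $d^s$ is at most comparable to the remainder, the limit is a half-space solution, and it may change sign. In one dimension we exclude sign changes by a maximum principle on intervals whose endpoint maximizes a signed tail of $u$. The reduction to one dimension is a tangential version of the difference quotient iterations in \cite{BLS,BDLMS}. For nonnegative $u$, Theorem \ref{thm:Liou} follows from barrier arguments of the kind used in \cite{IMS20}, and we claim no novelty for that part.

If the coefficient of $d^s$ dominates, the limit solves the equation linearized at $U$. We show that the Mellin symbol of this equation has no zeros in the strip $0<\re\zeta<\frac s{p-1}$. An additional difficulty is that in the interior the linearized kernel has order $sp-p+2$, which may be negative. We obtain compactness from the long-range part of the kernel and the symmetries of $U$.

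Theorem \ref{thm:CZ} follows from Theorem \ref{thm:Hol} and a weak-type comparison estimate for $L^1$ data, by nonlinear interpolation in the spirit of Tartar \cite{Tartar}.

Global H\"older continuity for the fractional $p$-Laplacian was first proved in \cite{IMS16}, and the quotient $u/d^s$ for $p<2$ is treated in \cite{IM24}. For linear equations in $C^{1,\kappa}$ domains we refer to \cite{RS17,KW}. In rougher domains, boundary Harnack inequalities for the fractional $p$-Laplacian are studied in \cite{Nys}, while \cite{BQ} treats solutions in cones, Liouville-type theorems and H\"older estimates in Lipschitz domains. Interior $C^{1,\alpha}$ estimates were obtained in \cite{GJS} and are not needed here.

\subsection{Some open questions}
The following points are not settled in this paper.

\textbf{Sign-changing solutions}: For $n\ge2$, $p>2$ and $s>\frac{p-1}p$ we do not know whether Theorem \ref{thm:Liou} holds for sign-changing $u$ and $1\le\beta<\frac{sp}{p-1}$. This is the only reason for condition (a).

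\textbf{Endpoint and singular cases}: We do not treat $\gamma=\kappa$, nor the range $1<p<2$.

\section{Preliminaries}

\subsection{Notation}
Positive constants $c,C$ may change at each occurrence. We write $B_R:=B_R(0)$, $B_R^+:=B_R\cap H$, $x=(x',x_n)$, $L_A:=(-\Delta)^s_{p,A}$ and $L:=(-\Delta)^s_p$. Vectors in $\partial H$ are called tangential. Further,
$$J(a):=|a|^{p-2}a,\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad \norm{v}_{l,R}:=\Big(\fint_{B_R}|v|^l\,dx\Big)^{1/l}.$$
To a function $v$ on $\R^n$ we associate the functions $Dv:=v(x)-v(y)$ and $\bar v:=\max\{|v(x)|,|v(y)|\}$ on $\R^{2n}$. Note that $|DU|\le|x-y|^s$. We use the elementary relations
\begin{equation}\label{eq:J}
\frac{J(a+b)-J(a)}b\asymp(|a|+|b|)^{p-2}
\end{equation}
and, for $p>2$,
\begin{equation}\label{eq:J2}
\big||a+b|^{p-2}-|a|^{p-2}\big|\le C(|a|+|b|)^{p-3}|b| .
\end{equation}
If $l\ge p-1$, $\beta<\frac{sp}{p-1}$ and $\norm v_{l,R}\le R^\beta$ for all $R\ge1$, then summation over dyadic annuli gives
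\begin{equation}\label{eq:tail}
\int_{|y|>R}|v|^{p-1}|y|^{-n-sp}\,dy\le CR^{\beta(p-1)-sp}\qquad\text{for }R\ge1.
\end{equation}

For $\lambda>0$ and tangential $h$ we set
\begin{equation}\label{eq:g}
gx:=\lambda x+h,\qquad v^g:=\lambda^{-s}v\circ g,\qquad A^g(x,y):=A(gx,gy).
\end{equation}
Then $U^g=U$, and $L_Av=f$ implies $L_{A^g}v^g=\lambda^sf\circ g$.

\subsection{Preliminary regularity results}
We freely use the solvability of the Dirichlet problem and the comparison principle, see \cite{BLS,IMS16}. All domains are Lipschitz where we test near their boundary. By density, $W^{s,p}$ functions that vanish outside the domain are therefore admissible test functions. Setting a locally bounded solution equal to zero outside a ball changes the right-hand side in any smaller ball by a bounded function, which is controlled by the local supremum and the tail.

The first result is a special case of the H\"older estimate of \cite{DN}.

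\begin{proposition}\label{prop:int}
Let $s\le t<\min\{\frac{sp}{p-1},1\}$, $R\le1$ and $B=B_R(x_0)$. Suppose that the oscillation of $A\in\mathcal L_0(\Lambda)$ on $B\times B$ is small in terms of $n,s,p,\Lambda,t$. If $u\in W^{s,p}(B)$ solves $L_Au=f$ in $B$, then
$$[u]_{C^t(\frac12B)}\le \frac C{R^t}\Big[\Big(\fint_B|u|^{p-1}dx\Big)^{\frac1{p-1}}+\Tail(u;x_0,R)\Big]+C\norm f_{L^{\frac n{sp-t(p-1)},\infty}(B)}^{\frac1{p-1}}.$$
\end{proposition}

Next is the local boundedness estimate of \cite[Theorem 1.1]{DKP}, see also \cite{Cozzi}. Its proof only uses the test functions $\eta^p(\pm u-k)_+$ with $k\ge0$, so it applies at the boundary as well, compare \cite{KKP}.

\begin{proposition}\label{prop:bd}
Let $G$ be a Lipschitz domain or $H$, let $B=B_R(x_0)$ and $A\in\mathcal L_0(\Lambda)$. If $u\in W^{s,p}(B)$ vanishes in $B\setminus G$ and $L_Au=0$ in $B\cap G$, then
$$\sup_{\frac12B}|u|\le C\Big(\fint_B|u|^p\,dx\Big)^{1/p}+C\Tail(u;x_0,R).$$
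\end{proposition}

The following facts are taken from \cite[Section 3 and Theorem 4.4]{IMS16}.

\begin{proposition}\label{prop:IMS}
The function $U$ is a half-space solution, and $LU=0$ also holds pointwise in $H$. If $G$ is a bounded smooth domain and $\psi\in W^{s,p}_0(G)$ solves $L\psi=1$ in $G$, then $0\le\psi\le C\operatorname{dist}(\cdot,\R^n\setminus G)^s$.
\end{proposition}

\begin{lemma}\label{lem:Cs}
Every half-space solution satisfies
$$\sup_{B_1^+}|u|/U+[u]_{C^s(B_1)}\le C\big(\sup_{B_8}|u|+T(u)\big).$$
\end{lemma}

\begin{proof}
Normalize the bracket to $1$. Choose a bounded smooth domain $G$ with $0\in\partial G$ and $\overline{B_2^+}\setminus\{0\}\subset G$, and let $\psi$ be as in Proposition \ref{prop:IMS}. Comparison with a small multiple of a function in $C_0^\infty(G)$ shows $\psi\ge c$ on $B_2^+\setminus B_1$. Since $|L(u1_{B_2})|\le C$ in $B_1^+$, we get $|u|\le C\psi\le C|x|^s$ there. Tangential translations now give $|u|\le CU$ in $B_4$.

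This bounds the H\"older quotient of $u$ if $|x-y|\ge\frac14\max\{x_n,y_n\}$. For the other pairs, apply Proposition \ref{prop:int} with $t=s$ in $B_{x_n/2}(x)$, where the square bracket is at most $Cx_n^s$.
\end{proof}

\subsection{Barriers}
Barriers of the following form appear in \cite{IMS20}.

\begin{lemma}\label{lem:bar}
For $a\in\R$ and $\phi\in C_0^\infty(\R^n)$ we have, pointwise and weakly,
$$|L((a+\phi)U)|\le C(|a|+\norm\phi_{C^2})^{p-2}\norm\phi_{C^2}\quad\text{in }B_2^+ .$$
\end{lemma}

\begin{proof}
The principal value converges locally uniformly in $H$, so the pointwise bound suffices. Let $\eps:=\norm\phi_{C^2}$ and assume by homogeneity that $|a|+\eps=1$. Fix $x\in B_2^+$ and write $(a+\phi)U=bU+W$ with $b=a+\phi(x)$. As $L(bU)(x)=0$, we only estimate the change caused by $W$.

For $|x-y|\ge x_n/2$ we have $|DW|\le C\eps|x-y|^s\min\{1,|x-y|\}$. By \eqref{eq:J}, this region contributes at most $C\eps$. The other region contributes $2x_n^{-s}(I(bU_0+W_0)-I(bU_0))$, where $U_0(h)=(1+h_n)^s$, $\omega:=\norm{W_0}_{C^2(B_{1/2})}\le C\eps x_n$ and
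$$I(V):=p.v.\int_{B_{1/2}}J(V(0)-V(h))|h|^{-n-sp}\,dh .$$
It remains to show $|I(bU_0+W_0)-I(bU_0)|\le C\omega$.

Since $|I(V)|\le C\norm V_{C^2}^{p-1}$, this is clear if $|b|\le C\omega$. Otherwise we may assume by homogeneity that $b=1$ and that $\omega$ is small. For $V=U_0+\theta W_0$ with $\theta\in[0,1]$, the vector $e=\nabla V(0)$ then satisfies $|e|\asymp1$. The $\theta$-derivative of $J(V(0)-V(h))$ is
$$(p-1)|V(0)-V(h)|^{p-2}(W_0(0)-W_0(h)).$$
By \eqref{eq:J2}, it differs from the odd function $-(p-1)|e\cdot h|^{p-2}\nabla W_0(0)\cdot h$ by at most $C\omega(|h|^p+|h|^3|e\cdot h|^{p-3})$, where the second term is absent if $p=2$. This is integrable against $|h|^{-n-sp}$, and the claim follows.
\end{proof}

\section{Comparison estimates}

Throughout this section $A\in\mathcal L_0(\Lambda)$. We fix an exponent $q_0$ with
$$\max\{1,\tfrac n{sp}\}<q_0<\tfrac ns .$$

\begin{lemma}\label{lem:sup}
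Let $G$ be bounded, $u-v\in W^{s,p}_0(G)$ and $L_Au-L_Av=f$ in $G$. Then $\norm{u-v}_{L^\infty}\le C\norm f_{L^{q_0}(G)}^{1/(p-1)}$, where $C=C(n,s,p,\Lambda,q_0,\operatorname{diam}G)$.
\end{lemma}

\begin{proof}
By the choice of $q_0$ there is $l>pq_0/(q_0-1)$ with $W^{s,p}_0(G)\subset L^l$. Let $E_k:=\{u-v>k\}$. Testing with $(u-v-k)_+$ and using \eqref{eq:J} and H\"older's inequality, we get for $k'>k\ge0$
$$(k'-k)^{p-1}|E_{k'}|^{\frac{p-1}l}\le C\norm f_{L^{q_0}}|E_k|^{1-\frac1{q_0}-\frac1l}.$$
The exponent on the right exceeds $\frac{p-1}l$, so Stampacchia's iteration lemma gives the upper bound. The lower bound is symmetric.
\end{proof}

The next lemma is the $L^1$ endpoint of Theorem \ref{thm:CZ}. It starts from the truncation method of Boccardo and Gallou\"et \cite{BG}, used for nonlocal equations in \cite{KMS}.

\begin{lemma}\label{lem:weak}
Let $p>2$, let $\Omega$ be a bounded Lipschitz domain, and let $u,v\in W^{s,p}_0(\Omega)$ satisfy $L_Au-L_Av=f\in L^1(\Omega)$. Then $e:=(u-v)/d^s$ satisfies
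\begin{equation}\label{eq:hardy}
\int_\Omega|e|^{p-1}d^{-s}\,dx\le C\norm f_{L^1},
\end{equation}
and for all $\rho,\lambda>0$,
$$\big|\{(x,y)\in\Omega^2\mid |x-y|<\rho,\ |De|>\lambda\}\big|\le C\rho^{n+s}\lambda^{1-p}\norm f_{L^1}.$$
\end{lemma}

\begin{proof}
Assume $\norm f_{L^1}=1$. Let $z=u-v$ and $z_k=\max\{-k,\min\{k,z\}\}$. Testing with $z_k$ gives
\begin{equation}\label{eq:BG}
\iint|Dz|^{p-1}|Dz_k|\,d\mu\le Ck .
\end{equation}
We have $\int_{\R^n\setminus\Omega}|x-y|^{-n-sp}dy\ge c\,d(x)^{-sp}$ for $x\in\Omega$. Dividing \eqref{eq:BG} by $k$ and letting $k\to0$ therefore yields \eqref{eq:hardy}.

For a small constant $c_0$, let $S:=\{x\in\Omega\mid |e|>c_0\lambda(d/\rho)^{s/(p-1)}\}$. By \eqref{eq:hardy}, $|S|\le C\rho^s\lambda^{1-p}$. So it suffices to consider pairs $x,y\in\Omega\setminus S$ with $|x-y|<\rho$ and $|De|>\lambda$. Such pairs satisfy $d(x)>2\rho$, as otherwise $|De|\le6c_0\lambda$.

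For $i\ge1$, let $P_i$ be the set of these pairs with $2^i\rho<d(x)\le2^{i+1}\rho$. On $P_i$ we have $|e(y)D(d^s)|\le Cc_0\lambda d(x)^s$. From $Dz=d(x)^sDe+e(y)D(d^s)$ and $x,y\notin S$ we thus obtain
$$|Dz|\ge\tfrac12\lambda(2^i\rho)^s,\qquad \bar z\le k_i:=C\lambda(2^i\rho)^s2^{\frac{is}{p-1}} .$$
Now \eqref{eq:BG} with $k=k_i$ gives
$$|P_i|\le C\rho^{n+s}\lambda^{1-p}\,2^{-is(p-1-\frac1{p-1})}.$$
This is summable because $p>2$.
\end{proof}

We also need a comparison principle that exploits the nonlocality.

\begin{lemma}\label{lem:gain}
There is $c_*=c_*(n,s,p)>0$ with the following property. If $(u-v)_+\in W^{s,p}_0(B_2^+)$ and $Lu-Lv\le\lambda$ in $B_2^+$ for a constant $\lambda<c_*T((v-u)_+)^{p-1}$, then $u\le v$.
\end{lemma}

\begin{proof}
Let $\varphi=(u-v)_+$. By \eqref{eq:J}, $(J(Du)-J(Dv))D\varphi\ge c\,\varphi(x)(v-u)_+^{p-1}(y)$ for all $x,y$. Hence $c_*T((v-u)_+)^{p-1}\int\varphi\le\lambda\int\varphi$, which forces $\varphi=0$.
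\end{proof}

Our Caccioppoli estimates for differences of solutions all come from one pointwise inequality.

\begin{lemma}\label{lem:pt}
Let $l\ge2$, $A_1,A_2\in\mathcal L_0(\Lambda)$, $z=v_1-v_2$, $0\le\eta\le1$ and $\varphi=|z|^{l-2}z\eta^p$. With $Q:=(|Dv_2|+|Dz|)^{p-2}\bar z^{\,l-2}|Dz|^2\bar\eta^p$, we have
\begin{align*}
(A_1J(Dv_1)-A_2J(Dv_2))D\varphi\ge cQ&-C\bar z^{\,l}(|Dv_2|+\bar z|D\eta|)^{p-2}|D\eta|^2\\
&-C|A_1-A_2|^2|Dv_2|^p\bar z^{\,l-2}\bar\eta^p .
\end{align*}
\end{lemma}

\begin{proof}
Write $D\varphi=\bar\eta^pD(|z|^{l-2}z)+e$, where $|e|\le p\bar z^{\,l-1}\bar\eta^{p-1}|D\eta|$. By \eqref{eq:J}, used with the exponents $p$ and $l$, and by Young's inequality,
$$A_1(J(Dv_1)-J(Dv_2))D\varphi\ge cQ-C(|Dv_2|^{p-2}+|Dz|^{p-2})\bar z^{\,l}\bar\eta^{p-2}|D\eta|^2 .$$
For any $\theta>0$, Young's inequality also gives
$$|Dz|^{p-2}\bar z^{\,l}\bar\eta^{p-2}|D\eta|^2\le\theta Q+C_\theta\bar z^{\,l+p-2}|D\eta|^p$$
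and
$$|(A_1-A_2)J(Dv_2)D\varphi|\le\theta Q+C_\theta|A_1-A_2|^2|Dv_2|^p\bar z^{\,l-2}\bar\eta^p+C|Dv_2|^{p-2}\bar z^{\,l}|D\eta|^2 .$$
Choosing $\theta$ small proves the lemma.
\end{proof}

\section{Liouville theorems in the half-space}

For both equations of this section, a solution depending only on $x_n$ solves the same equation with $n=1$. This is seen by testing with $\psi(x')\varphi(x_n)$ and integrating out the tangential variables.

\subsection{The linearized equation}
The Mellin symbol of the linearized equation will turn out to be
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(\zeta)&:=\int_0^\infty k(t)\big[e^{\zeta t}-1+e^{-t}(e^{-\zeta t}-1)\big]dt,\\
k(t)&:=e^{-st}(1-e^{-st})^{p-2}(1-e^{-t})^{-1-sp}.
\end{aligned}
\end{equation}
The square bracket equals $(e^{\zeta t}-1)(1-e^{-(1+\zeta)t})$. In particular, $\Psi$ is holomorphic for $-1-s<\re\zeta<s$. We locate its zeros by means of the following inequality.

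\begin{lemma}\label{lem:prod}
Let $N\in\mathbb N$ and $a_i\ge i$ for $i=1,\dots,N$. Let $\zeta=\xi+\mathrm i\omega$ with $\omega>0$, $0<\xi<1$ and $(N-1)\xi<1$. Then $M:=\prod_{i=1}^N\frac{a_i}{a_i-\zeta}$ satisfies $\im\frac{M-1}\zeta\ge0$.
\end{lemma}

\begin{proof}
Put $\psi:=\arctan\frac\xi\omega$, $\theta_i:=\arctan\frac\omega{a_i-\xi}$ and $\Theta:=\sum_i\theta_i$. The $i$-th factor of $M$ has argument $\theta_i$ and modulus $\cos(\theta_i-\psi)/\cos\psi$. Let $M_j$ be the product of the first $j$ factors. Then
$$\frac{M-1}\zeta=\sum_{j=1}^N\frac{M_j}{a_j},\qquad |\zeta|\im\frac{M-1}\zeta=\cos\psi-|M|\cos(\Theta+\psi).$$
The first identity settles the case $\Theta\le\pi$, and the second one the case $\pi<\Theta\le\frac{3\pi}2-\psi$. It remains to prove $|M|\le\cos\psi$ if $\Theta+\psi>\frac{3\pi}2$.

In this case $N\ge4$, because $\theta_i<\frac\pi2$ for all $i$ and $\theta_i+\psi<\frac\pi2$ for $i\ge2$. Hence $\xi<\frac13$, $N\xi<\frac43$ and $\theta_i\le\omega/(i-\frac13)$. From $\pi<\Theta\le\frac32N\omega$ we get $\psi\le\xi/\omega<2/\pi$, and thus $\Theta>4$. Moreover,
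$$\sum_i\theta_i^{1/2}\le\omega^{1/2}\sum_i(i-\tfrac12)^{-1/2}\le2(N\omega)^{1/2}.$$
H\"older's inequality $\Theta^3\le(\sum_i\theta_i^{1/2})^2\sum_i\theta_i^2$ now gives
$$\sum_i\theta_i^2\ge\frac{\Theta^3}{4N\omega}\ge\frac{\Theta^3\psi}{4N\xi}\ge3\Theta\psi\ge2\Theta\psi+\psi^2 .$$
In other words, $\sum_i(\theta_i-\psi)^2\ge(N+1)\psi^2$. The function $r\mapsto-\log\cos\sqrt r$ is convex and increasing on $[0,\pi^2/4)$ and vanishes at $0$. Jensen's inequality for the $N+1$ points $0,(\theta_1-\psi)^2,\dots,(\theta_N-\psi)^2$ yields $\prod_i\cos(\theta_i-\psi)\le\cos^{N+1}\psi$. This means $|M|\le\cos\psi$.
\end{proof}

\begin{lemma}\label{lem:Psi}
In the strip $-1<\re\zeta<\frac s{p-1}$, the only zero of $\Psi$ is a simple one at $0$. In every closed substrip, $|\Psi(\zeta)|\ge c$ for large $|\im\zeta|$.
\end{lemma}

\begin{proof}
Write $\zeta=\xi+\mathrm i\omega$. By the factorization of the square bracket, $\Psi'(0)>0$ and $\Psi(\xi)$ has the sign of $\xi$. For $\omega\ne0$ we have $\re\Psi(\zeta)<\Psi(\xi)$. By conjugation, only the case $\xi>0$, $\omega>0$ is left. Here
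$$\im\frac{\Psi(\zeta)}\zeta=\int_0^\infty k(t)\big(S_+(t)+e^{-t}S_-(t)\big)dt,\qquad S_\pm(t):=\int_0^te^{\pm\xi r}\sin(\omega r)\,dr .$$
Clearly $S_->0$, and $kS_\pm$ are integrable. So it is enough to show $\int_0^\infty kS_+\,dt\ge0$.

Let $N=\lceil p-1\rceil$ and expand $(1-e^{-st})^{p-1-N}$ and $(1-e^{-t})^{-1-sp}$ into binomial series. This represents $k$ as a sum, with nonnegative coefficients, of functions $k_a(t)=e^{-ast}(1-e^{-st})^{N-1}$ with $a\ge1$. By the Beta integral,
$$\frac{\int_0^\infty k_a(t)e^{\zeta t}\,dt}{\int_0^\infty k_a(t)\,dt}=\prod_{i=1}^N\frac{a+i-1}{a+i-1-\zeta/s}.$$
As $S_+(t)=\im\frac{e^{\zeta t}-1}\zeta$, Lemma \ref{lem:prod} applied to $\zeta/s$ gives $\int_0^\infty k_aS_+\,dt\ge0$. This proves the first assertion.

For the second one, split the integral defining $\re\Psi$ at $t=\theta$. Use $\cos(\omega t)\le1$ for $t<\theta$ and the Riemann-Lebesgue lemma for $t>\theta$. This gives
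$$\limsup_{|\omega|\to\infty}\re\Psi(\zeta)\le C\theta^{p-sp}-\int_\theta^\infty k\,dt,$$
locally uniformly in $\xi$. The right-hand side is negative for small $\theta$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $0<\gamma<\frac s{p-1}$. Suppose that $w$ vanishes outside $H$ and that for all $R\ge1$,
$$\norm w_{2,R}\le CR^{s+\gamma},\qquad \iint_{B_R\times B_R}|DU|^{p-2}|Dw|^2\,d\mu<\infty .$$
If $\iint|DU|^{p-2}Dw\,D\varphi\,d\mu=0$ for all $\varphi\in C_0^\infty(H)$, then $w$ is a multiple of $U$.
\end{proposition}

\begin{proof}
The hypotheses are linear and invariant under $w\mapsto w^g$. Averaging $w^g$ against a mollifier in $(\lambda,h)$, we may assume that $w$ is smooth in $H$. Write $|DU|^{p-2}d\mu=K\,dx\,dy$, so that $K\le|x-y|^{-n-2s}$. The pairs with $y\notin H$ in the energy show that
\begin{equation}\label{eq:linH}
\int_{B_R^+}w^2x_n^{-2s}\,dx<\infty\qquad\text{for all }R .
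\end{equation}

\emph{Step 1: The case $n=1$.} Let $W(\tau):=e^{-s\tau}w(e^\tau)$. Since $U$ solves the equation, the substitution $x=e^\tau$, $y=e^{\tau\pm t}$ transforms it into
$$PW(\tau):=\int_0^\infty k(t)\big[W(\tau+t)-W(\tau)+e^{-t}(W(\tau-t)-W(\tau))\big]dt=0 .$$
After a mollification in $\tau$, the growth bound and \eqref{eq:linH} give $|W^{(j)}(\tau)|\le C_j(e^{\gamma\tau}+e^{-\tau/2})$ for all $j\ge0$.

Let $X_\xi$ be the space of smooth $V$ with $e^{-\xi\tau}V^{(j)}\in L^1(\R)$ for all $j$, and put $\widehat V(\zeta):=\int Ve^{-\zeta\tau}d\tau$. For $-1<\xi<s$, the operator $P$ maps $X_\xi$ into itself, and $\widehat{PV}=\Psi\widehat V$ on the line $\re\zeta=\xi$.

Fix $\xi_-=-\frac34$ and $\xi_+\in(\gamma,\frac s{p-1})$. With a smooth cutoff, split $W=W_++W_-$, where $W_\pm\in X_{\xi_\pm}$. Then $F:=PW_+=-PW_-$ belongs to both spaces. Hence $\widehat F$ is holomorphic for $\xi_-<\re\zeta<\xi_+$, and continuous and rapidly decreasing in the closed strip. By Fourier inversion and Lemma \ref{lem:Psi},
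$$W(\tau)=\frac1{2\pi\mathrm i}\Big(\int_{\re\zeta=\xi_+}-\int_{\re\zeta=\xi_-}\Big)\frac{\widehat F(\zeta)}{\Psi(\zeta)}e^{\zeta\tau}\,d\zeta=\frac{\widehat F(0)}{\Psi'(0)} .$$
Thus $W$ is constant.

\emph{Step 2: Tangential differences.} Normalize so that $\norm w_{2,R}\le R^{s+\gamma}$ for $R\ge1$, and note that $s+\gamma<2s$. Let $z=w(\cdot+h)-w$ with small tangential $h$. We claim that
\begin{equation}\label{eq:lingain}
\norm z_{2,1}\le C|h|^\nu\qquad\text{for some }\nu=\nu(n,s)>0 .
\end{equation}
For $\eta\in C_0^\infty(B_2^+)$ we test with $z\eta^2$ and use $Dz\,D(z\eta^2)=|D(z\eta)|^2-z(x)z(y)|D\eta|^2$. Keeping only the pairs with $y\notin H$ in the first term, we get
\begin{equation}\label{eq:lincac}
c\int z^2\eta^2\,dx\le\iint z(x)z(y)|D\eta|^2K\,dx\,dy .
\end{equation}
This extends to $\eta\in C_0^\infty(B_2)$. Indeed, apply it to $\eta-\eta_\theta$, where $\eta_\theta=\eta\chi(x_n/\theta)$ and $\chi$ is smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $x\in H$, the integral $\int_H|D\eta_\theta|^2K\,dy$ is bounded by $Cx_n^{-2s}$ and tends to $0$ as $\theta\to0$. By \eqref{eq:linH} and the growth bound, $\iint|z(x)z(y)||D\eta_\theta|^2K\,dx\,dy\to0$.

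Take $\eta=1$ on $B_1$. Split $|D\eta|^2K=K_0+K_1$ with $K_0=\chi(|x-y|/\rho)|D\eta|^2K$, where $4|h|\le\rho\le1$. The contribution of $K_0$ to \eqref{eq:lincac} is at most $C\rho^{2-2s}$. That of $K_1$ equals
$$\iint z(x)w(y)\big(K_1(x,y-h)-K_1(x,y)\big)\,dx\,dy\le C|h|\rho^{-n-3},$$
because $DU$ is unaffected by tangential shifts of $y$. The choice $\rho=|h|^{1/(n+5)}$ proves \eqref{eq:lingain}.

\emph{Step 3: Conclusion.} Suppose $\norm w_{2,R}=O(R^\sigma)$ for some $\sigma\le s+\gamma$. Applying \eqref{eq:lingain} to $R^{-\sigma}w(R\,\cdot)$ shows that every tangential difference of $w$ satisfies the same bound with $\sigma-\nu$ in place of $\sigma$. After finitely many differences the exponent is below $-n/2$, and then the function vanishes. So $w$ is a polynomial in $x'$, of degree $l$ say, with coefficients depending on $x_n$.

The leading coefficients are iterated differences of $w$, hence multiples of $U$ by Step 1. If $w\ne0$, it follows that $\norm w_{2,R}\ge cR^{l+s}$. Since $\gamma<1$, this forces $l=0$.
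\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thm:Liou}]
The case $p=2$ is contained in Proposition \ref{prop:lin}.

\emph{Step 1: The case $u\ge0$.} Let $u\not\equiv0$ and $u_R:=R^{-s}u(R\,\cdot)$. Fix $\phi\in C_0^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$. By Lemmas \ref{lem:bar} and \ref{lem:gain}, we have $u_R\ge cT(u_R)\phi U$ for a small $c$ independent of $R$.

Since $u$ grows polynomially, there is a sequence $R\to\infty$ along which $\sup_{B_{16}}u_R\le C\sup_{B_8}u_R$. For these $R$, Proposition \ref{prop:bd} gives
$$\sup_{B_8}u_R\le C\big(\sup_{B_8}u_R\big)^{\frac1p}T(u_R)^{1-\frac1p}+CT(u_R),$$
so that $\sup_{B_8}u_R\le CT(u_R)$. Together with Lemma \ref{lem:Cs}, this yields $\sup_{B_R^+}u/U\le C\inf_{B_R^+}u/U$. Consequently $a:=\inf_Hu/U$ and $b:=\sup_Hu/U$ are finite.

Suppose that $a<b$. For each $R$, one of $T(bU-u_R)$ and $T(u_R-aU)$ is at least $\frac{b-a}2T(U)$. Lemmas \ref{lem:bar} and \ref{lem:gain} then give, respectively,
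$$u_R\le(b-\theta\phi)U\qquad\text{or}\qquad u_R\ge(a+\theta\phi)U,$$
with a small $\theta>0$ independent of $R$. For large $R$ this contradicts the definition of $a$ or $b$.

\emph{Step 2: The case $n=1$.} By Lemma \ref{lem:Cs}, $u$ is continuous. The signed tail $I(y):=\int_y^\infty J(u(r))r^{-1-sp}\,dr$ tends to $0$ as $y\to\infty$. Given $R>0$, let $y_0$ maximize $|I|$ on $[R,\infty)$. Replacing $u$ by $-u$ if necessary, we may assume $I(y_0)\le0$. Then
$$S(y):=\int_{y_0}^yJ(u(r))r^{-1-sp}\,dr=I(y_0)-I(y)\le0\qquad\text{for all }y\ge y_0 .$$
In particular $u(y_0)\le0$. For $0<x<y_0$, the function $\omega(y):=(1-x/y)^{-1-sp}$ decreases to $1$ on $[y_0,\infty)$. If $u(x)\ge0$, integration by parts therefore gives
\begin{equation}\label{eq:abel}
\int_{y_0}^\infty\frac{J(u(x)-u(y))}{(y-x)^{1+sp}}\,dy\ge-\int_{y_0}^\infty\omega S'\,dy=-S(\infty)+\int_{y_0}^\infty\omega'S\,dy\ge0 .
\end{equation}

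Suppose $M:=\max_{[0,y_0]}u>0$. We test with $(u-M/2)_+1_{(0,y_0)}$, which has compact support in $(0,y_0)$. Pairs of points in $(0,y_0)$ contribute a nonnegative amount. So do pairs with one point in $(y_0,\infty)$, by \eqref{eq:abel}. Pairs with one negative point contribute a strictly positive amount. This contradicts the equation.

Thus $u$ does not change sign in $(0,R)$. As $R$ is arbitrary, Step 1 applies to $u$ or $-u$.

\emph{Step 3: The case $\beta<1$.} By Step 2, it suffices to show that $u$ does not depend on $x'$. Let $\mathcal S$ be the set of half-space solutions with $|u|\le(1+|x|)^\beta$. It is invariant under $u\mapsto R^{-\beta}u(R\,\cdot)$ for $R\ge1$. By Lemma \ref{lem:Cs}, it is bounded in $C^s(B_4)$.

Fix $\beta<t<\min\{1,\frac{sp}{p-1}\}$ and write $z_h:=u(\cdot+h)-u$ for tangential $|h|\le1$. For $l\ge2$ and $\sigma\in[0,t]$, let $P(l,\sigma)$ be the assertion that $\norm{z_h}_{l,1}\le C|h|^\sigma$ uniformly in $u\in\mathcal S$. By scaling, it implies
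\begin{equation}\label{eq:P}
\norm{z_h}_{l,R}\le C|h|^\sigma R^{\beta-\sigma}\qquad\text{for }R\ge1 .
\end{equation}

Assume $P(l,\sigma)$. Test the difference of the equations for $u(\cdot+h)$ and $u$ with $|z_h|^{l-2}z_h\eta^p$, where $\eta\in C_0^\infty(B_3)$ equals $1$ on $B_2$. On $B_4\times B_4$ we use Lemma \ref{lem:pt}, whose error term is at most $C\bar z_h^{\,l}|x-y|^{s(p-2)+2}$. For $x\in B_3$ and $y\notin B_4$, the difference of the $J$-terms is at most $C|y|^{\beta(p-2)}(|z_h(x)|+|z_h(y)|)$. With \eqref{eq:P} and $\tilde l:=l+p-2$, we obtain
$$\iint_{B_2\times B_2}|Dz_h|^{\tilde l}\,d\mu\le C|h|^{\sigma l}.$$
For $|h|\le\frac14$, compare $z_h(x+h)$ and $z_h(x)$ with the mean of $z_h$ on $B_{|h|}(x)$. This gives
$$\norm{z_{2h}-2z_h}_{\tilde l,1}=\norm{z_h(\cdot+h)-z_h}_{\tilde l,1}\le C|h|^{\tilde\sigma},\qquad \tilde\sigma:=\min\Big\{t,\frac{\sigma l+sp}{\tilde l}\Big\}.$$
Thus $\norm{z_h}_{\tilde l,1}\le\frac12\norm{z_{2h}}_{\tilde l,1}+C|h|^{\tilde\sigma}$. Since $\tilde\sigma<1$, iteration yields $P(\tilde l,\tilde\sigma)$.

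Unless $\tilde\sigma=t$, this step decreases $(t-\sigma)l$ by $sp-t(p-2)>0$. Starting from the trivial assertion $P(l,0)$, we therefore reach $P(l',t)$ for some $l'\ge l$ in finitely many steps. Choose $l>n/(t-\beta)$. Then \eqref{eq:P} gives $\norm{z_h}_{L^{l'}(B_R)}\le CR^{\beta-t+n/l'}\to0$ as $R\to\infty$. Hence $z_h=0$.
\end{proof}

\section{Pointwise expansions at a flat boundary}

In this section $0<\gamma<\frac s{p-1}$, $\gamma<\kappa<s$, $\beta:=s+\gamma$ and $q:=q_\gamma$. Flattening the boundary leads to the following coefficients.

\begin{definition}
A coefficient $A\in\mathcal L_0(\Lambda)$ belongs to $\mathcal A(\delta)$ if $A(x,y)=\mathbf a(x,y,\frac{x-y}{|x-y|})$, where $\mathbf a(0,0,\cdot)=1$ and
$$|\mathbf a(x,y,\omega)-\mathbf a(\tilde x,\tilde y,\tilde\omega)|\le\delta(|x-\tilde x|+|y-\tilde y|)^\kappa+\Lambda|\omega-\tilde\omega| .$$
\end{definition}

If $A\in\mathcal A(\delta)$, then $|A(x,y)-1|\le\delta(|x|+|y|)^\kappa$ and $A(r\,\cdot,r\,\cdot)\in\mathcal A(\delta r^\kappa)$.

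We fix some parameters. As $n/q_0>s$, we can choose $\vartheta\in(0,n/q)$ so close to $n/q$ that $\vartheta(q/q_0-1)>s-n/q=\gamma(p-1)$. Then
$$\gamma_0:=\min\Big\{\kappa,\frac{s-\vartheta}{p-1},\frac{\vartheta(q/q_0-1)}{p-1}\Big\}>\gamma .$$
Let $\gamma_1:=\frac{\gamma+\gamma_0}2$ and $\nu:=\frac{\gamma_0-\gamma_1}{n+sp+3}$. Finally, fix $m\ge p$ with $\gamma_1-n/m\ge\gamma$, and with $m>\frac1{p-2}$ if $p>2$.

The next estimate is interior. Its point is that it is uniform as $\eps\to0$.

\begin{lemma}\label{lem:diff}
Let $N\ge1$ and let $B$ be a ball with $5B\Subset H$. There are $\delta_0,C>0$, depending only on $n,s,p,\Lambda,\kappa,\gamma,N,B$, with the following property. Let $v=bU+\eps w$, where $\eps\in(0,1]$, $|b|=1-\eps$ and $\norm w_{m,R}\le NR^\beta$ for all $R\ge1$. Suppose that $L_Av=f$ in $5B$ with
$$A\in\mathcal A(\min\{\eps,\delta_0\}),\qquad \norm f_{L^{q,\infty}(5B)}\le\eps^{p-1}.$$
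Then $\norm w_{C^\gamma(B)}\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reductions.} Fix $t\in(s,\min\{1,\beta\})$. For small $\delta_0$, Proposition \ref{prop:int} on balls in $4B$ and \eqref{eq:tail} give
\begin{equation}\label{eq:Ct}
\norm v_{C^t(3B)}\le C .
\end{equation}
We may therefore assume that $\eps$ is small. By interpolation between $L^m$ and $C^t$, $\norm{v-bU}_{L^\infty(3B)}$ is then small as well.

Let $g$ be as in \eqref{eq:g} with small $\tau:=|\lambda-1|+|h|$, and set $z:=v^g-v=\eps(w^g-w)$. We will show that
\begin{equation}\label{eq:goal}
\norm z_{L^m(2B)}\le C\eps\tau^{\gamma_1}.
\end{equation}
This suffices. Indeed, $(\lambda,h)\mapsto gx$ is an affine bijection with Jacobian $x_n$. Averaging \eqref{eq:goal} over $\tau\le Cr$ thus gives, for small $r$,
$$\int_{2B}\fint_{B_r(x)}|w(y)-w(x)|^m\,dy\,dx\le Cr^{\gamma_1m}.$$
Campanato's theorem then bounds $w$ in $C^{\gamma_1-n/m}(B)$.

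Let $\tilde f:=f1_{\{|f|\le\eps^{p-1}\tau^{-\vartheta}\}}$, so that $\norm{f-\tilde f}_{L^{q_0}}\le C\eps^{p-1}\tau^{\vartheta(q/q_0-1)}$. By Lemma \ref{lem:sup}, the solution of $L_A\tilde v=\tilde f$ in $4B$ with exterior values $v$ differs from $v$ by at most $C\eps\tau^{\gamma_0}$. It also has the properties derived above. In proving \eqref{eq:goal}, we may hence assume that $L_Av=f$ in $4B$ with $|f|\le\eps^{p-1}\tau^{-\vartheta}$.

Put $\rho:=\tau^\nu$ and $\sigma:=\eps\tau^{\gamma_0}\rho^{-n-sp-1}\le1$. With $\chi$ as in the proof of Proposition \ref{prop:lin}, split $|\xi|^{-n-sp}=K_0(\xi)+K_1(\xi)$, where $K_0(\xi)=\chi(|\xi|/\rho)|\xi|^{-n-sp}$.

\emph{Step 2: The long-range part.} For $x\in\frac52B$ let
$$F(x):=\int\big(A^gJ(Dv^g)-AJ(Dv)\big)K_1(x-y)\,dy .$$
We claim that
\begin{equation}\label{eq:F}
F(x)z(x)\ge c|z(x)|^2-C\sigma|z(x)| .
\end{equation}
Define $\Gamma(\theta,y):=J(\theta-v(y))-J(\theta-bU(y))$. Since $U^g=U$, we have
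$$J(\theta-v^g(y))-J(\theta-bU(y))=\lambda^{-s(p-1)}\Gamma(\lambda^s\theta,gy).$$
With $\theta=v(x)$, a change of variables thus gives $F(x)=F_1+F_2+F_3$, where
\begin{align*}
F_1&=\int A^g\big[J(v^g(x)-v^g(y))-J(\theta-v^g(y))\big]K_1(x-y)\,dy,\\
F_2&=\int(A^g-A)J(\theta-bU(y))K_1(x-y)\,dy,\\
F_3&=\lambda^{-n-s(p-1)}\int A(gx,y)\Gamma(\lambda^s\theta,y)K_1(x-g^{-1}y)\,dy\\
&\qquad-\int A(x,y)\Gamma(\theta,y)K_1(x-y)\,dy .
\end{align*}

As $v$ is uniformly close to $bU$ in $3B$, there is a ball of fixed size in $2B$ on which $|\theta-v^g(y)|\ge c$ and $K_1(x-y)\ge c$. By \eqref{eq:J}, $F_1z(x)\ge c|z(x)|^2$.

Next, $|A^g-A|\le C\eps\tau^\kappa(1+|y|)^\kappa$. Since $\kappa<s$, this gives $|F_2|\le C\sigma$.

For $\theta'$ between $\theta$ and $\lambda^s\theta$ we have
\begin{equation}\label{eq:Gam}
\int\frac{|\Gamma(\theta',y)|+|\partial_\theta\Gamma(\theta',y)|}{(1+|y|)^{n+sp}}\,dy\le C\eps .
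\end{equation}
Indeed, $|\Gamma|\le C\eps(1+|y|^s+|w|)^{p-1}$, so \eqref{eq:tail} applies. The same bound holds for $\partial_\theta\Gamma$ if $p=2$ or $p\ge3$. If $2<p<3$, then \eqref{eq:J2} gives $|\partial_\theta\Gamma|\le C\eps|w||\theta'-bU|^{p-3}$. Here $\theta'/b$ lies in a compact subset of $(0,\infty)$ and $(3-p)\frac m{m-1}<1$. So the last factor has bounded $L^{m/(m-1)}$ averages on $B_R$ for $R\ge1$, and H\"older's inequality gives \eqref{eq:Gam}.

Finally, $|A(gx,y)-A(x,y)|\le C(\tau^\kappa+\tau/\rho)$ for $|x-y|\ge\rho/4$, and
$$K_1(x-y)+\frac\rho\tau\,|K_1(x-g^{-1}y)-K_1(x-y)|\le C\rho^{-n-sp}(1+|y|)^{-n-sp}.$$
Together with \eqref{eq:Gam}, this gives $|F_3|\le C\sigma$ and proves \eqref{eq:F}.

\emph{Step 3: The short-range part.} Let $2B\subset B'\Subset B''\subset\frac52B$ be concentric balls, and let $\eta\in C_0^\infty(B'')$ be a cutoff with $\eta=1$ on $B'$. We may assume that $\rho$ is smaller than the distance of $\operatorname{supp}\eta$ to $\partial B''$. Testing with $\varphi=|z|^{m-2}z\eta^p$ gives
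\begin{align*}
&\iint\big(A^gJ(Dv^g)-AJ(Dv)\big)D\varphi\,K_0(x-y)\,dx\,dy+2\int F\varphi\,dx\\
&\qquad=\int f\,(\lambda^{s-n}\varphi\circ g^{-1}-\varphi)\,dx=:I .
\end{align*}
Let $\omega:=\rho^{2-2s}$ and $E:=\iint\bar z^{\,m-2}|Dz|^p\bar\eta^pK_0(x-y)\,dx\,dy$. By \eqref{eq:Ct}, for $x\in B''$,
$$\int\big(|Dv|+\bar z|D\eta|\big)^{p-2}|D\eta|^2K_0(x-y)\,dy\le C\omega,\qquad \int|Dv|^pK_0(x-y)\,dy\le C .$$
Lemma \ref{lem:pt} and \eqref{eq:F} therefore yield
$$cE+c\int_{B'}|z|^m\,dx\le C\int_{B''}\big(\omega|z|^m+\sigma|z|^{m-1}+\sigma^2|z|^{m-2}\big)dx+|I| .$$

To estimate $I$, compare $\varphi(g^{-1}x)$ and $\varphi(x)$ with the mean of $\varphi$ on $B_\tau(x)$. Using $|D\varphi|\le C\bar z^{\,m-2}|Dz|\bar\eta^p+C\bar z^{\,m-1}|D\eta|$ and then H\"older's and Young's inequalities, we get
\begin{align*}
|I|&\le C\eps^{p-1}\tau^{-\vartheta}\Big(\tau\int|\varphi|\,dx+\tau^{-n}\iint_{|x-y|<C\tau}|D\varphi|\,dx\,dy\Big)\\
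&\le C\eps^{p-1}\tau^{-\vartheta}\Big(\tau\int_{B''}|z|^{m-1}dx+\tau^sE^{\frac1p}\Big(\int_{B''}|z|^{m-2}dx\Big)^{1-\frac1p}\Big)\\
&\le\frac c2E+C\int_{B''}\big(\sigma|z|^{m-1}+\sigma^2|z|^{m-2}\big)dx .
\end{align*}
In the last step we used $\eps\tau^{(s-\vartheta)/(p-1)}\le\sigma\le1$.

Distinguishing whether or not $|z|\ge\sigma/\omega$, and noting $\sigma/\omega\le\eps\tau^{\gamma_1}$, we arrive at
$$\int_{B'}|z|^m\,dx\le C\omega\int_{B''}|z|^m\,dx+C(\eps\tau^{\gamma_1})^m .$$
We apply this $j$ times along a fixed chain of balls between $2B$ and $\frac52B$, where $j\nu(2-2s)\ge m$. Since $\norm z_{L^m(\frac52B)}\le C\eps$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proposition}[Boundary expansion]\label{prop:exp}
Let $A\in\mathcal A(1)$. Let $u\in W^{s,p}(B_1)$ satisfy $|u|\le1$ in $\R^n$, $u=0$ in $B_1\setminus H$ and $L_Au=f$ in $B_1^+$, where $\norm f_{L^{q,\infty}(B_1^+)}\le1$. Suppose that one of \textnormal{(a)}, \textnormal{(b)}, \textnormal{(c)} from Theorem \ref{thm:Hol} holds in $B_1$. Then there is $a\in\R$ with $|a|\le C$ and
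\begin{equation}\label{eq:exp}
\norm{u-aU}_{m,r}\le Cr^\beta\qquad\text{for all }r>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:whit}
\norm{u/U}_{L^\infty(B_{r/8}(re_n))}+[u/U]_{C^\gamma(B_{r/8}(re_n))}\le C\qquad\text{for }0<r\le r_0 .
\end{equation}
Here $C$ and $r_0>0$ depend only on $n,s,p,\Lambda,\kappa,\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: Blow-up.} Define
$$a_r:=\frac{\int_{B_r}uU\,dx}{\int_{B_r}U^2\,dx},\qquad e(r):=r^{-\beta}\norm{u-a_rU}_{m,r},\qquad \theta(r):=\sup_{r'\ge r}e(r').$$
Then $\theta(r)\le Cr^{-\beta}$, and $|a_r-a_{r'}|\le C\theta(r)r^\gamma$ for $r\le r'\le2r$. Dyadic summation gives, for $r\le1\le R$,
\begin{equation}\label{eq:dy}
|a_r|\le C(1+\theta(r)),\qquad \norm{u-a_rU}_{m,Rr}\le C\theta(r)(Rr)^\beta .
\end{equation}
It also shows that a uniform bound for $\theta$ implies \eqref{eq:exp} with $a=\lim_{r\to0}a_r$.

Suppose there is no such bound. Then there are $u_j,A_j,f_j$ as in the statement and radii $r_j$ such that the corresponding quantities satisfy $\theta_j:=\theta(r_j)\to\infty$ and $e(r_j)\ge\theta_j/2$. Necessarily $r_j\to0$. Set
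$$w_j:=\frac{(u_j-a_{r_j}U)(r_j\,\cdot)}{\theta_jr_j^\beta},\qquad \alpha_j:=\frac{a_{r_j}}{\theta_jr_j^\gamma},\qquad \eps_j:=\frac1{1+|\alpha_j|},\qquad b_j:=\eps_j\alpha_j .$$
Then $v_j:=b_jU+\eps_jw_j$ is a positive multiple of $u_j(r_j\,\cdot)$. It solves an equation in $B^+_{1/r_j}$ whose coefficient, again denoted by $A_j$, belongs to $\mathcal A(\delta_j)$ with $\delta_j=r_j^\kappa$. By \eqref{eq:dy},
$$\delta_j/\eps_j\le Cr_j^{\kappa-\gamma}\to0 .$$
Since $sp-\beta(p-1)=n/q$, the right-hand side has $L^{q,\infty}$ norm at most $(\eps_j/\theta_j)^{p-1}$.

We replace $v_j$ by the solution of $L_{A_j}v=0$ in $B_{R_j}^+$ with the same exterior values, and keep the notation. If $R_j\to\infty$ slowly enough, then by Lemma \ref{lem:sup} this changes $w_j$ by $o(1)$ uniformly. Hence
\begin{equation}\label{eq:wj}
\norm{w_j}_{m,R}\le CR^\beta\ \text{ for }R\ge1,\qquad \norm{w_j}_{m,1}\ge\tfrac14,\qquad \int_{B_1}w_jU\,dx\to0 .
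\end{equation}
By Proposition \ref{prop:bd} and \eqref{eq:tail}, also $|v_j|\le C(1+|x|)^\beta$ in $B_{R_j/2}$.

\emph{Step 2: Compactness.} Fix $R\ge1$ and $l\in\{2,m\}$, and let $j$ be large. Let $z=\eps_jw_j$ and let $\eta\in C_0^\infty(B_{3R})$ equal $1$ on $B_{2R}$. We test $L_{A_j}v_j-L(b_jU)=0$ with $|z|^{l-2}z\eta^p$.

On $B_{4R}\times B_{4R}$ we apply Lemma \ref{lem:pt} with $v_2=b_jU$. There $|z|\le C_R$, $|A_j-1|\le C_R\eps_j$ and
$$\int_{B_{4R}}|DU|^p|x-y|^{-n-sp}\,dy\le C_R\big(1+\big|\log|x_n|\big|\big).$$
So by \eqref{eq:wj} and H\"older's inequality, the error terms contribute at most $C_R\eps_j^l$. For $x\in B_{3R}$ and $y\notin B_{4R}$,
$$|A_jJ(Dv_j)-J(b_jDU)|\le C_R\eps_j\big[(|y|^s+|w_j(y)|)^{p-2}\bar w_j+|y|^{\kappa+s(p-1)}\big].$$
By \eqref{eq:tail}, these pairs also contribute at most $C_R\eps_j^l$. Therefore
\begin{equation}\label{eq:en}
\iint_{B_{2R}\times B_{2R}}\big(|b_jDU|+\eps_j|Dw_j|\big)^{p-2}\bar w_j^{\,l-2}|Dw_j|^2\,d\mu\le C_R .
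\end{equation}

If $|b_j|\ge\frac12$, the pairs with $y\notin H$ in \eqref{eq:en} give $\int_{B_R^+}|w_j|^mx_n^{-2s}dx\le C_R$. Otherwise $\eps_j\ge\frac12$ and $|w_j|\le C_R$ in $B_R$. In both cases, the $L^m$ norm of $w_j$ on $B_R\cap\{x_n<\rho\}$ tends to $0$ with $\rho$, uniformly in $j$.

By Lemma \ref{lem:diff}, $w_j$ is bounded in $C^\gamma$ on compact subsets of $H$. Along a subsequence, we thus have $w_j\to w$ in $L^m_{\loc}(\R^n)$ and almost everywhere, as well as $\eps_j\to\eps$ and $b_j\to b$. By \eqref{eq:wj}, $w$ is not a multiple of $U$.

\emph{Step 3: The case $\eps>0$.} By \eqref{eq:en} with $l=2$, $v_j$ is bounded in $W^{s,p}(B_R)$ for every $R$. Let $v=bU+\eps w$. Then $A_jJ(Dv_j)$ converges to $J(Dv)$ weakly in $L^{p/(p-1)}(B_R\times B_R,\mu)$. The remaining part of the weak formulation is uniformly small for large $R$, by \eqref{eq:tail}.

So $v$ is a half-space solution with $|v|\le C(1+|x|)^\beta$. In case (b) it does not change sign. By Theorem \ref{thm:Liou}, $w$ is a multiple of $U$, a contradiction.

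\emph{Step 4: The case $\eps=0$.} Here $|b|=1$. Let
$$G_j:=\int_0^1|b_jDU+t\eps_jDw_j|^{p-2}\,dt\asymp\big(|b_jDU|+\eps_j|Dw_j|\big)^{p-2}.$$
For $\varphi\in C_0^\infty(H)$, the equations for $v_j$ and $U$ give
$$(p-1)\iint A_jG_jDw_jD\varphi\,d\mu=\frac1{\eps_j}\iint(1-A_j)J(b_jDU)D\varphi\,d\mu=O(\delta_j/\eps_j)\to0 .$$
On $B_R\times B_R$, estimate \eqref{eq:en} with $l=2$ has two consequences. First, $G_j^{1/2}Dw_j$ converges to $|DU|^{\frac{p-2}2}Dw$ weakly in $L^2(\mu)$. Second, $\eps_jDw_j\to0$ in $L^p(\mu)$, so that $G_j^{1/2}D\varphi$ converges to $|DU|^{\frac{p-2}2}D\varphi$ strongly in $L^2(\mu)$.

For $x\in\operatorname{supp}\varphi$ and $|y|>R$, we have $|G_jDw_j|\le C(|y|^s+|w_j(y)|)^{p-1}$. By \eqref{eq:tail}, these pairs are negligible for large $R$. Hence $w$ satisfies the hypotheses of Proposition \ref{prop:lin} and is a multiple of $U$. This contradiction proves \eqref{eq:exp}.

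\emph{Step 5: Proof of \eqref{eq:whit}.} Let $w:=r^{-\beta}(u-aU)(r\,\cdot)$ and $\eps:=(1+|a|r^{-\gamma})^{-1}$. For small $r$ we have $r^\kappa\le\min\{\eps,\delta_0\}$. By \eqref{eq:exp}, Lemma \ref{lem:diff} applies to $v=\eps r^{-\beta}u(r\,\cdot)$ and $B=B_{1/8}(e_n)$. So $\norm w_{C^\gamma(B)}\le C$. Since $(u/U)(rx)=a+r^\gamma(w/U)(x)$, the estimate \eqref{eq:whit} follows.
\end{proof}

\section{Fine regularity estimates}

\begin{proof}[Proof of Theorem \ref{thm:Hol}]
Decreasing $\kappa$, we may assume $\gamma<\kappa<s$. By translation, scaling and homogeneity, let $x_0=0$, $R=1$, and let the quantities on the right-hand side be at most $1$. By Lemma \ref{lem:sup} and Proposition \ref{prop:bd} on small balls, $|u|\le C$ in $B_{7/8}$. Setting $u=0$ outside $B_{7/8}$ changes $f$ in $\Omega_{3/4}$ by a bounded function. So we may assume $|u|\le C$ in $\R^n$.

Let $h:=u/d^s$ and $B^x:=B_{d(x)/16}(x)$. We claim that
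\begin{equation}\label{eq:W}
|h(x)|+[h]_{C^\gamma(B^x)}\le C\qquad\text{for all }x\in\Omega_{5/8}.
\end{equation}
If $r:=d(x)$ is bounded below, this follows from Proposition \ref{prop:int}.

If $r$ is small, we move a boundary point nearest to $x$ to the origin and rotate so that $x=re_n$. Near the origin, $\Omega$ is then the epigraph of a function $\psi$ on $\R^{n-1}$ with $\psi(0)=0$, $\nabla\psi(0)=0$, $|\nabla\psi|\le\frac12$ and $[\nabla\psi]_{C^\kappa}\le C$. The map $\Phi(y):=y+\psi(y')e_n$ preserves volume. Therefore $u\circ\Phi$ solves an equation in a half-ball of fixed radius, with right-hand side $f\circ\Phi/A(0,0)$ and with the coefficient given by
$$\mathbf a(y,z,\omega)=\frac{A(\Phi(y),\Phi(z))}{A(0,0)}\Big|\omega+e_n\int_0^1\nabla\psi(z'+t(y'-z'))\cdot\omega'\,dt\Big|^{-n-sp}.$$
After a fixed rescaling and with a larger $\Lambda$, Proposition \ref{prop:exp} applies. With $\varrho(y):=y_n-\psi(y')$, it bounds the supremum and the $C^\gamma$ seminorm of $u/\varrho^s$ on $B^x$.

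For almost every $y\in B^x$, $\nabla d(y)$ is the inner normal at a boundary point in $B_{3r}$. Hence $|\nabla d-\nabla\varrho|\le Cr^\kappa$ in $B^x$. As $d(x)=\varrho(x)$, it follows that $|\varrho/d-1|+r|\nabla(\varrho/d)|\le Cr^\kappa$ there. This proves \eqref{eq:W}.

Now let $x,y\in\Omega_{1/2}$. By \eqref{eq:W}, we may assume that $\rho:=|x-y|$ is small and that $d(x)\le16\rho$. Let $e$ be the inner normal at a boundary point nearest to $x$. Then $d(x+te)\ge ct$ and $d(y+te)\ge ct$ for small $t>0$. Summing \eqref{eq:W} along a geometric sequence of values of $t$ gives
$$|h(x+te)-h(x)|+|h(y+te)-h(y)|\le Ct^\gamma .$$
For $t=17\rho/c$ we have $y+te\in B^{x+te}$. Hence $|h(x)-h(y)|\le C\rho^\gamma$.
\end{proof}

Let now $u\in W^{s,p}_0(\Omega)$ solve \eqref{eq:main}. Lemma \ref{lem:sup} with $v=0$ bounds $u$, and $f\ge0$ implies $u\ge0$. Theorem \ref{thm:Hol}, Proposition \ref{prop:int} and a covering argument therefore give
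\begin{equation}\label{eq:glob}
\norm{u/d^s}_{C^\gamma(\overline\Omega)}\le C\norm f_{L^{q_\gamma,\infty}(\Omega)}^{\frac1{p-1}}
\end{equation}
whenever $0<\gamma<\min\{\kappa,\frac s{p-1}\}$ and either (a) or (c) holds or $f\ge0$.

\begin{proof}[Proof of Corollary \ref{cor:glob}]
The second assertion follows from \eqref{eq:glob}. For the first one, \eqref{eq:glob} with small $\gamma$ gives $|u|\le Cd^s$. We then conclude by Proposition \ref{prop:int} with $t=s$, as in the proof of Lemma \ref{lem:Cs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Assume $\norm f_{L^q}=1$ and let $h:=u/d^s$. Choose $\gamma$ and $\theta>0$ such that both exponents $\gamma_\pm:=\gamma\pm\theta$ exceed $t$ and are admissible in \eqref{eq:glob}. The condition $q<q_t$ means that $\alpha:=\frac{s-n/q}{p-1}<t$. Define
$$l:=\frac{n-s+\gamma(p-1)}{\gamma-\alpha},\qquad t_1:=\alpha+\frac nl .$$
Since $q>1$, we have $l>p-1$. Moreover $t_1l=s+\gamma(l-p+1)$, so that $\gamma<t_1<\frac s{p-1}$.

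For $j\in\mathbb Z$ let $\rho_j:=2^{-jq/n}$ and $f_j:=f1_{\{|f|\le2^j\}}$. Let $u_j$ solve \eqref{eq:main} with right-hand side $f_j$, and put $h_j:=u_j/d^s$. We have $\norm{f_j}_{L^r}\le2^{j(1-q/r)}$ for $r\ge q$. Thus \eqref{eq:glob} gives $[h_j]_{C^{\gamma_\pm}}\le C_0\rho_j^{\alpha-\gamma_\pm}$. Furthermore,
$$\norm{f-f_j}_{L^1}=c_j\,2^{-j(q-1)}=c_j\,\rho_j^{\,n-s+\alpha(p-1)},\qquad\text{where }\sum_jc_j\le C\int_\Omega|f|^q\,dx=C .$$

Fix $\rho>0$ and set $\lambda_j:=C_0\rho_j^\alpha\min_\pm(\rho/\rho_j)^{\gamma_\pm}$. These numbers increase from $0$ to $\infty$, and $\lambda_{j+1}\le C\lambda_j$. If $|x-y|<\rho$ and $|Dh|>2\lambda_j$, then $|D(h-h_j)|>\lambda_j$. Lemma \ref{lem:weak} therefore yields
\begin{align*}
\rho^{-n}\iint_{\Omega^2\cap\{|x-y|<\rho\}}|Dh|^l\,dx\,dy&\le C\sum_j\lambda_j^{\,l-p+1}\rho^s\norm{f-f_j}_{L^1}\\
&\le C\rho^{t_1l}\sum_jc_j\min\Big\{\frac\rho{\rho_j},\frac{\rho_j}\rho\Big\}^{\theta(l-p+1)} .
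\end{align*}
Integrating against $\rho^{-t_1l-1}d\rho$, we obtain $[h]^l_{W^{t_1,l}(\Omega)}\le C\sum_jc_j\le C$.

By \eqref{eq:hardy} with $v=0$ we have $\norm h_{L^{p-1}(\Omega)}\le C$. Poincar\'e's inequality then gives $\norm h_{W^{t_1,l}(\Omega)}\le C$. Finally, $t<t_1$ and $t-n/q^\star=\alpha=t_1-n/l$. The Sobolev embedding $W^{t_1,l}(\Omega)\hookrightarrow W^{t,q^\star}(\Omega)$ completes the proof.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $A\equiv1$ and let $\Omega$ be a bounded smooth domain with $\Omega\cap B_4=B_4^+$.
\begin{itemize}
\item[(i)] For each $\gamma\in(0,1)\setminus\{\frac s{p-1}\}$ there is a nonnegative solution of \eqref{eq:main} with $u/d^s=|x|^\gamma$ in $B_1^+$. Its right-hand side belongs to $L^{q_\gamma,\infty}(\Omega)$ if $\gamma<\frac s{p-1}$, and to $L^\infty(\Omega)$ if $\gamma>\frac s{p-1}$.
\item[(ii)] The estimate of Theorem \ref{thm:CZ} fails if $q^\star$ is replaced by any larger exponent.
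\end{itemize}
\end{proposition}

\begin{proof}
Let $0\le\eta\in C_0^\infty(B_2)$ equal $1$ on $B_1$.

For (i), let $u:=\eta|x|^\gamma U$. A dyadic decomposition shows $u\in W^{s,p}_0(\Omega)$. Given $x\in B_2^+$, let $r=|x|$ and localize $u$ smoothly to an annulus of size $r$. Lemma \ref{lem:bar}, rescaled by $r$, applies to the localized function, and the rest is estimated directly. This gives
$$|Lu(x)|\le Cr^{\gamma(p-1)-s}+C\int_{|y|>2r}\frac{|u(y)|^{p-1}}{|y|^{n+sp}}\,dy\le C\big(1+|x|^{\gamma(p-1)-s}\big).$$
Outside $B_2$, the function $Lu$ is clearly bounded.

For (ii), let $u_r:=(\eta U)(\cdot/r)$ with $r\le1$. By Lemma \ref{lem:bar} and the compact support of $\eta$, we have $|Lu_r|\le Cr^{-sp}(1+|x|/r)^{-n-sp}$ in $\Omega$. Hence
$$\norm{Lu_r}_{L^q(\Omega)}^{\frac1{p-1}}\le Cr^{n/q^\star-s-t},\qquad\text{while}\qquad [u_r/d^s]_{W^{t,l}(\Omega)}\ge cr^{n/l-s-t}.$$
Letting $r\to0$ excludes $l>q^\star$.
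\end{proof}

\begin{thebibliography}{BDLMS}\small

\bibitem[BQ]{BQ} R.~Biswas, A.~Quaas, \emph{Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity}, arXiv:2611.07157.

\bibitem[BG]{BG} L.~Boccardo, T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).

\bibitem[BDLMS]{BDLMS} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci, R.~Servadei, \emph{Regularity for the fractional $p$-Laplace equation}, J. Funct. Anal. 289 (2025).

\bibitem[BLS]{BLS} L.~Brasco, E.~Lindgren, A.~Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018).

\bibitem[Co]{Cozzi} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).

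\bibitem[DKP]{DKP} A.~Di Castro, T.~Kuusi, G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem[DN]{DN} L.~Diening, S.~Nowak, \emph{Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}, Ann. PDE 11 (2025).

\bibitem[GJS]{GJS} D.~Giovagnoli, D.~Jesus, L.~Silvestre, \emph{$C^{1+\alpha}$ regularity for fractional $p$-harmonic functions}, arXiv:2509.26565.

\bibitem[Gr]{Grubb} G.~Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015).

\bibitem[IM24]{IM24} A.~Iannizzotto, S.~Mosconi, \emph{Fine boundary regularity for the singular fractional $p$-Laplacian}, J. Differential Equations 412 (2024).

\bibitem[IM26]{IM26} A.~Iannizzotto, S.~Mosconi, \emph{On boundary regularity for the fractional $p$-Laplacian with unbounded reactions}, arXiv:2607.28436.

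\bibitem[IMS16]{IMS16} A.~Iannizzotto, S.~Mosconi, M.~Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016).

\bibitem[IMS20]{IMS20} A.~Iannizzotto, S.~Mosconi, M.~Squassina, \emph{Fine boundary regularity for the degenerate fractional $p$-Laplacian}, J. Funct. Anal. 279 (2020).

\bibitem[KW]{KW} M.~Kim, M.~Weidner, \emph{Optimal boundary regularity and Green function estimates for nonlocal equations in divergence form}, preprint (2024).

\bibitem[KKP]{KKP} J.~Korvenp\"a\"a, T.~Kuusi, G.~Palatucci, \emph{The obstacle problem for nonlinear integro-differential operators}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[KMS]{KMS} T.~Kuusi, G.~Mingione, Y.~Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. 337 (2015).

\bibitem[Ny]{Nys} K.~Nystr\"om, \emph{Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains}, arXiv:2610.21689.

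\bibitem[RS14]{RS14} X.~Ros-Oton, J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem[RS16]{RS16} X.~Ros-Oton, J.~Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).

\bibitem[RS17]{RS17} X.~Ros-Oton, J.~Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017).

\bibitem[Se]{Serra} J.~Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem[Ta]{Tartar} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972).

\end{thebibliography}

\end{document}
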